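\documentclass[aps,onecolumn,eqsecnum,amsmath,amssymb]{revtex4-2}
\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\bx}{\mathbf x}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{ON THE CONTINUOUS SPECTRUM AND THE EXACT STABILITY CLASS OF STRETCHED VORTICES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A stationary vortex in a uniaxial strain of asymmetry $\lambda\in[0,1)$ is subjected to three-dimensional perturbations which need not be localized near its core. If its planar modes are damped, we prove that it is nonlinearly stable to perturbations in the Sobolev space $W^{N,p}(\R^3)$ if and only if $p\le 2/(1+\lambda)$. The instability requires no assumption on the modes. Hence, at every Reynolds number, the Burgers vortex is stable to smooth perturbations of finite energy, and every vortex in a non-axisymmetric strain is unstable to them. We also determine the whole spectrum in the energy space: it is a half-plane without eigenvalues.
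\end{abstract}

\maketitle

\section{INTRODUCTION}

The most intense vorticity of a turbulent flow lies in thin tubes \cite{VM}. Their usual model is a vortex held steady by a linear strain. This is the Burgers vortex \cite{Bu} if the strain is axisymmetric, and one of its deformations \cite{RS,MKO,Ma} otherwise. Rossi \& Le Diz\`es \cite{RL} found that the discrete temporal modes of such vortices do not depend on the axial coordinate, and left the continuous spectrum open. The energy method is inconclusive at every Reynolds number \cite{LH}, and computations by Schmid \& Rossi \cite{SR} show a strong amplification followed by decay. Gallay \& Wayne proved two-dimensional stability for axisymmetric \cite{GW1} and weakly asymmetric \cite{GW3} strains, and three-dimensional stability at low Reynolds numbers \cite{GW2}. Gallay \& Maekawa \cite{GM} then proved that the Burgers vortex is three-dimensionally stable at all Reynolds numbers; see also their review \cite{GM2}.

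All these theorems require the perturbation vorticity to be localized in the transverse plane. The three-dimensional ones use weights which push the continuous spectrum into the stable half-plane, and they do not cover general perturbations of small energy. The problem of finding the largest admissible class of perturbations is raised in \cite{GM}.

In this paper, we identify that class and compute the continuous spectrum. Let the strain rates be $-(1+\lambda)/2$, $-(1-\lambda)/2$ and $1$, with $0\le\lambda<1$, and let $s_*$ be the largest growth rate of the localized planar modes. Fix $N\ge4$ and $1<p<\infty$. We call the vortex \emph{stable in $W^{N,p}$} if every velocity perturbation that is small enough in $W^{N,p}(\R^3)$ stays smooth and uniformly small for all times. Our main result is the following.

\medskip\noindent
\emph{If $s_*<0$ and $p\le2/(1+\lambda)$, the vortex is stable in $W^{N,p}$ and small perturbations tend to zero uniformly. If $p>2/(1+\lambda)$, then, whatever $s_*$, arbitrarily small perturbations reach arbitrarily large velocities. The spectrum of the linearized operator in $L^2(\R^3)$ is the half-plane $\re s\le\frac12+\max(\lambda/2,s_*)$.}
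\medskip

For the Burgers vortex $s_*=-1/2$, so all three statements are unconditional.

Section \ref{s2} sets up the problem. Section \ref{s3} extends the result of \cite{RL} from modes to solutions defined for all negative times, including small nonlinear ones. Section \ref{s4} turns this into an estimate. Sections \ref{s5} and \ref{s6} deal with stability and instability, and section \ref{s7} with the spectrum. Section \ref{s8} shows that the amplification grows at least almost linearly with the Reynolds number.

\section{Distortion of perturbations by the strain}\label{s2}

Take the viscosity and the axial strain rate equal to one. Put $\bx=(x,y,z)$, $r^2=x^2+y^2$ and
\[
M=\operatorname{diag}(-a,-b,1),\qquad a=\tfrac{1+\lambda}2,\quad b=\tfrac{1-\lambda}2 .
\]
A stretched vortex is a stationary Navier--Stokes flow $M\bx+U(x,y)$, where $U$ is the planar Biot--Savart velocity of a Schwartz function $\Omega$. Thus $U$ and its derivatives are $O((1+r)^{-1})$. The Reynolds number is $|\alpha|$, where $\alpha=\int\Omega\,dx\,dy$. A divergence-free perturbation $v$ obeys
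\begin{equation}\label{ns}
\partial_tv+M\bx\cdot\nabla v+Mv-\Delta v+\nabla\Pi=\dv F,\qquad F=Bv-v\otimes v,
\end{equation}
with $Bv=-U\otimes v-v\otimes U$. The linearized problem has $F=Bv$. We use the spaces $X_m$ with norm
\[
\|v\|_m=\operatorname*{ess\,sup}_z\|v(\cdot,\cdot,z)\|_{L^m(\R^2)} ,
\]
and write $\tau=\min(t,1)$. Until section \ref{s8}, constants may depend on the vortex.

For $F=0$, equation (\ref{ns}) is solved by Kelvin waves with time-dependent wavevectors \cite{CC}. Since $M$ is symmetric, $M\bx\cdot\nabla+M$ maps gradients to gradients. The pressure may therefore be restored at the final time by the Leray projection $P$:
\begin{equation}\label{kelvin}
S(t)w=P\,g_t*\big[e^{-tM}w(e^{-tM}\,\cdot)\big].
\end{equation}
Here $g_t$ is the normalized Gaussian with variances $(1-e^{-2at})/a$, $(1-e^{-2bt})/b$ and $e^{2t}-1$. Let $K(t)=S(t)\dv$. For $1\le l<m\le\infty$,
\begin{subequations}
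\begin{align}
\|S(t)w\|_m&\le C\tau^{\frac1m-\frac1l}e^{(a-1/l)t}\|w\|_l,\label{Sa}\\
\|K(t)F\|_m&\le C\tau^{\frac1m-\frac1l-\frac12}e^{(a-1/l)t}\|F\|_l,\label{Sb}\\
\|\partial_z^nS(t)w\|_l&\le C_ne^{(2-n)t}\|w\|_l\qquad(n\ge1,\ t\ge1).\label{Sc}
\end{align}
\end{subequations}
Indeed, the bracket in (\ref{kelvin}) has $X_l$ norm at most $e^{(a-1/l)t}\|w\|_l$. For small $c>0$ we may write $g_t=e^{c\tau\Delta}g_t'$, where $g'_t$ is a normalized Gaussian of axial variance at least $c\tau e^{2t}$. The Oseen kernel of $\nabla^iPe^{c\tau\Delta}$ is bounded by $C(\tau+|\bx|^2)^{-(3+i)/2}$. By Young's inequality in the plane, its norm from $X_l$ to $X_m$ is at most
\begin{equation}\label{young}
C\int_\R(\tau+z^2)^{-\frac{1+i}2+\frac1m-\frac1l}\,dz=C\tau^{\frac1m-\frac1l-\frac i2}.
\end{equation}
The integral converges if $l<m$, or if $l=m$ and $i\ge1$. This gives (\ref{Sa}). In (\ref{Sb}), a horizontal derivative leaves the bracket with a factor at most one, and is put on the Oseen kernel. The axial derivative leaves it with a factor $e^t$ and is put on $g'_t$, where it costs $C\tau^{-1/2}e^{-t}$. In (\ref{Sc}), one derivative is put on the Oseen kernel and the others on $g_t'$.

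A divergence-free field in $X_m$, $m<\infty$, is determined by its curl, so $S$ is a semigroup on these spaces taken together. Moreover $\partial_zK(t)=e^{-t}K(t)\partial_z$.

Fix from now on $q\in(2,2/a)$. Then $q<4$, $U\in L^q(\R^2)$, and
\begin{equation}\label{K}
\|K(t)F\|_q\le C\tau^{-\beta}e^{-\kappa t}\|F\|_{q/2},\qquad \beta=\tfrac12+\tfrac1q<1,\quad \kappa=\tfrac2q-a\in(0,b).
\end{equation}
A solution is a function of time, locally bounded in $X_q$, such that
\begin{equation}\label{mild}
v(t)=S(t-t_0)v(t_0)+\int_{t_0}^tK(t-t')F(t')\,dt'\qquad(t_0<t).
\end{equation}
The usual local theory applies to (\ref{mild}); cf.\ \cite{HS}. Data in $H^n(\R^3)$, $n\ge2$, yield a solution which is continuous in $H^n$, is smooth for $t>0$, and persists as long as $\|v\|_\infty$ is bounded.

Finally, let $L=\partial_x^2+\partial_y^2+ax\partial_x+by\partial_y+1$. A \emph{planar mode} is a nonzero Schwartz function $\omega(x,y)$ of zero mean, with Biot--Savart velocity $v$, such that
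\begin{equation}\label{planar}
s\omega=L\omega-U\cdot\nabla\omega-v\cdot\nabla\Omega .
\end{equation}
We define $s_*$ as the supremum of $\re s$ over these modes. For the Burgers vortex, $s_*=-1/2$ for all $\alpha$ \cite{GW1}. One also has $s_*<0$ for the vortices of \cite{GW2} (any $\lambda<1$, small $|\alpha|$) and of \cite{GW3} (small $\lambda$, any $\alpha$). The last result is stated in $L^2(e^{r^2/4}dx\,dy)$, a space which contains every planar mode if $\lambda<1/2$. To see this, compare first $|\Omega|$ and then $|\omega|$, for large $r$, with the supersolution $Ce^{-cr^2/2}+\epsilon r^{-n}$, where $1/4<c<b$ and $n$ is large, and let $\epsilon\to0$.

\section{The $z$ dependence of an ancient solution}\label{s3}

Consider a solution defined for all $t\le0$, in one of two situations. Either the problem is linearized and $\|v(t)\|_q\le Ce^{\sigma t}$ for some real $\sigma$; we then set $\delta=0$. Or it is nonlinear and $\|v(t)\|_q\le\delta$; we then set $\sigma=0$. As in \cite{GM}, we exploit the damping of high axial derivatives.

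These derivatives must first be shown to exist. Let $C^\mu$ denote the H\"older spaces of functions of $z$ with values in $L^q$ or $L^{q/2}$, with $C^0$ read as $L^\infty$. Fix an irrational $\epsilon\in(0,2-2\beta)$. Because of the axial Gaussian in (\ref{kelvin}), $K(t)$ maps $C^\mu$ to $C^{\mu+\epsilon}$ with the integrable norm $Ct^{-\beta-\epsilon/2}$ for $t\le1$. If $e^{-\sigma t}v$ is bounded in $C^\mu$, so is $e^{-\sigma t}F$. Then (\ref{mild}) with $t_0=t-1$ and (\ref{Sc}) show that $e^{-\sigma t}v$ is bounded in $C^{\mu+\epsilon}$. By induction,
\[
D_n=\sup_{t\le0}e^{-\sigma t}\|\partial_z^nv(t)\|_q<\infty\quad\text{for all }n.
\]

Leibniz's rule and the Landau--Kolmogorov inequality $\|\partial_z^jv\|_q\le C_n\|v\|_q^{1-j/n}\|\partial_z^nv\|_q^{j/n}$ give
\[
\|\partial_z^nF\|_{q/2}\le(2\|U\|_q+C_n\delta)\|\partial_z^nv\|_q .
\]
Apply $\partial_z^n$ to (\ref{mild}) and let $t_0\to-\infty$. By (\ref{Sc}) the first term disappears if $n>2-\sigma$. There remains
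\begin{equation}
D_n\le C\,(2\|U\|_q+C_n\delta)\,D_n\int_0^\infty\tau^{-\beta}e^{-(n+\kappa+\sigma)t}\,dt,
\end{equation}
with $C$ independent of $n$. The integral tends to zero as $n\to\infty$. Choosing $n$ large, and then $\delta$ small, we get $D_n=0$. So $v$ is a bounded polynomial in $z$, and we have proved:

\medskip\noindent
\textbf{(A)} \emph{For any stretched vortex, a linearized solution on $t\le0$ with at most exponential growth in $X_q$ is independent of $z$. So is a nonlinear solution on $t\le0$ which stays in a sufficiently small ball of $X_q$.}
\medskip

Temporal modes are a special case. The second statement excludes genuinely three-dimensional steady or periodic flows near the vortex, whether or not the vortex is stable.

\section{The response of the vortex to a forcing}\label{s4}

Fix $\sigma>\max(s_*,-\kappa)$. Let $Z$ be the space of fields on $t<0$ with norm $\operatorname{ess\,sup}e^{-\sigma t}\|v(t)\|_q$, and let
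\[
(\cK v)(t)=\int_{-\infty}^tK(t-t')Bv(t')\,dt'.
\]
By (\ref{K}), $\cK$ is bounded on $Z$. We show that $1-\cK$ is injective, and then that it is bounded below.

Both steps use a compactness property. By the derivation of (\ref{young}), the slice of $K(t)Bv$ at height $z$ is an integral over $z'$ of operators on $L^q(\R^2)$ applied to $v(\cdot,\cdot,z')$. Their norms have an integral at most $C\tau^{-\beta}e^{-\kappa t}$. Each consists of a multiplication by $U\in L^q$, a dilation, and a convolution with a kernel in $L^{q/(q-1)}$. Approximating $U$ and the kernel by test functions shows that each is compact.

Consider first fields independent of $z$. For $\re s>-\kappa$, the operator $\hat K(s)=\int_0^\infty e^{-st}K(t)B\,dt$ is compact on $L^q(\R^2)$ and analytic in $s$. Suppose that $v=\hat K(s)v$. The bootstrap of section \ref{s3}, carried out in the horizontal variables, gives $v\in W^{n,q}$ for all $n$. The axial component tends to zero at infinity and satisfies
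\[
(s+1)v_z+(M\bx+U)\cdot\nabla v_z=\Delta v_z .
\]
As $\re s>-1$, it vanishes by the maximum principle. The axial vorticity satisfies
\begin{equation}\label{om}
\omega=-\int_0^\infty e^{-st}e^{tL}\dv J\,dt,\qquad J=U\omega+v\Omega .
\end{equation}
Here $e^{tL}\phi=e^tg_t*\phi(e^{at}x,e^{bt}y)$. So $e^{tL}\dv$ has norm at most $C\tau^{-1/2}e^{-\kappa t}$ on $L^{q/2}$, and at most $C_n\tau^{-1/2}e^{-bt}$ on $L^1_n=L^1((1+r)^ndx\,dy)$.

Since $J\in L^{q/2}$, (\ref{om}) gives $\omega\in L^{q/2}$. Since $q/2<2$ and $U=O(1/r)$, this gives $J\in L^1_0$. Next, $J\in L^1_n$ implies $\omega\in L^1_n$, and hence $J\in L^1_{n+1}$. All moments of $|\omega|$ are therefore finite. As its derivatives are bounded, $\omega$ is a Schwartz function, and by (\ref{om}) it has zero mean and solves (\ref{planar}). Thus $v=0$ if $\re s>s_*$.

Choose $\sigma'$ with $\max(s_*,-\kappa)<\sigma'<\sigma$. By the Fredholm alternative, $1-\hat K(s)$ is invertible for $\re s\ge\sigma'$. The inverse is bounded there, because $\|\hat K(s)\|\to0$ as $|s|\to\infty$ by the Riemann--Lebesgue lemma.

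Now let $v\in Z$ satisfy $v=\cK v$. It is a linearized solution, so by (A) it is independent of $z$. Extend it by zero to $t>0$, and let $g$ be the restriction of $\cK v$ to $t>0$. Then $\|g(t)\|_q\le Ce^{-\kappa t}$, and the Laplace transforms obey
\[
(1-\hat K(s))\,\hat v(s)=-\hat g(s),\qquad-\kappa<\re s<\sigma .
\]
The function $\hat v$ is analytic for $\re s<\sigma$, bounded for $\re s\le\sigma'$, and tends to zero as $s\to-\infty$. The identity extends it boundedly to $\re s\ge\sigma'$. By Liouville's theorem, $v=0$.

We next claim that
\begin{equation}\label{apriori}
\|v\|_Z\le C\|v-\cK v\|_Z .
\end{equation}
If not, there are $v_n$ with $\|v_n\|_Z=1$ and $\|v_n-\cK v_n\|_Z\to0$. Pick $t_n<0$ and $z_n$ such that the slice of $e^{-\sigma t_n}\cK v_n(t_n)$ at height $z_n$ has $L^q$ norm at least $1/2$. Replace $v_n$ by
\[
e^{-\sigma t_n}v_n(t+t_n,x,y,z+z_ne^t),\qquad t<0 .
\]
By (\ref{kelvin}) this operation commutes with $\cK$, and it does not increase norms in $Z$. The selected slice is now at $t=z=0$. Extract a subsequence converging weakly-$*$ in $Z$ to some $v$.

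Each slice of $\cK v_n$ is the integral of $v_n$ against an integrable family of compact operators. Such a family can be approximated in $L^1$ by simple functions with values of finite rank. Hence each slice of $\cK v_n$ converges in $L^q$ norm to that of $\cK v$. It follows that $v=\cK v$, and that the slice of $\cK v$ at $t=z=0$ is not zero. This contradicts injectivity, and (\ref{apriori}) holds.

For the initial value problem, fields are extended by zero to $t<0$. Let $Y_\sigma$ be the space with norm
\[
\|v\|_{Y_\sigma}=\sup_{t>0}\tau^{1-\beta}e^{-\sigma t}\|v(t)\|_q .
\]
For $f\in Y_\sigma$, the Volterra equation $v=f+\cK v$ has a unique solution on each interval $(0,T)$. The difference $w=v-f$ satisfies $w-\cK w=\cK f$, and (\ref{K}) gives $\|\cK f(t)\|_q\le Ce^{\sigma t}\|f\|_{Y_\sigma}$. After a time shift, (\ref{apriori}) bounds $w$ independently of $T$. Therefore:

\medskip\noindent
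\textbf{(B)} \emph{For $\sigma>\max(s_*,-\kappa)$, the operator $1-\cK$ has a bounded inverse on $Y_\sigma$. The same bound holds on every interval $(0,T)$.}

\section{The class of stable perturbations}\label{s5}

Let $v_0\in X_l$, $l<\infty$, be divergence-free, and let $f(t)=S(t)v_0$. This is the explicit linear evolution of $v_0$ in the strain alone. The full problem reads
\begin{equation}\label{full}
v=f+\cK v+Q(v,v),\qquad Q(v,w)(t)=-\int_0^tK(t-t')\,(v\otimes w)(t')\,dt' .
\end{equation}
From (\ref{K}),
\begin{equation}\label{Q}
\|Q(v,w)\|_{Y_{\sigma_1+\sigma_2}}\le C\|v\|_{Y_{\sigma_1}}\|w\|_{Y_{\sigma_2}}\qquad(\sigma_1+\sigma_2>-\kappa).
\end{equation}
Reading (\ref{full}) as a formula for $f$, we see that every global solution satisfies
\begin{equation}\label{nec}
\|f\|_{Y_0}\le C(1+\|v\|_{Y_0})\|v\|_{Y_0}.
\end{equation}

Conversely, let $s_*<0$ and let $\|f\|_{Y_0}$ be small. By (B) and (\ref{Q}), the map $v\mapsto(1-\cK)^{-1}(f+Q(v,v))$ is a contraction on a ball of $Y_0$ of radius $C\|f\|_{Y_0}$, as in Kato's method \cite{Ka}. The fields of $Y_0$ with $\|v(t)\|_q\to0$ form the closure of $Y_\sigma$, for any $\sigma<0$. This subspace is thus preserved by $\cK$, $(1-\cK)^{-1}$ and $Q$. We have obtained an exact criterion:

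\medskip\noindent
\textbf{(C)} \emph{Let $s_*<0$. A datum $v_0$ generates a global solution that is small in $Y_0$ if and only if $f=S(\cdot)v_0$ is small in $Y_0$. In that case $C^{-1}\|f\|_{Y_0}\le\|v\|_{Y_0}\le C\|f\|_{Y_0}$, and $\|v(t)\|_q\to0$ if and only if $\|f(t)\|_q\to0$.}
\medskip

This class contains the data of \cite{GM}. Indeed $\curl f=g_t*[e^{tM}(\curl v_0)(e^{-tM}\cdot)]$, and the bracket has $X_1$ norm at most $\|\curl v_0\|_1$. The smoothed Biot--Savart kernel obeys (\ref{young}) with $i=-1$, $l=1$, $m=q$, the integral being convergent since $q>2$. Hence $\|f\|_{Y_0}\le C\|\curl v_0\|_1$, with no weight.

It also contains data whose vorticity is not integrable. For $p\le1/a$, (\ref{Sa}) gives
\begin{equation}\label{fp}
\|f\|_{Y_0}\le C(\|v_0\|_2+\|v_0\|_p).
\end{equation}
For the Burgers vortex one may take $p=2$, so smallness in $H^1(\R^3)\subset X_2$ suffices.

Now let $v_0$ have a small norm $\epsilon$ in $W^{N,p}(\R^3)$, with $1<p\le1/a$. This space embeds in $X_p\cap H^2$. So $\|f\|_{Y_0}+\sup_t\|f(t)\|_\infty\le C\epsilon$. Moreover $f(t)\to0$ in $X_q\cap X_\infty$, because this holds for test functions, by (\ref{Sa}) with $l=1$, and these are dense.

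The $Y_0$ norm on $(0,T)$ of the smooth solution is continuous in $T$ and vanishes as $T\to0$. By (B) and (\ref{Q}) it never exceeds $C\epsilon$. Use (\ref{Sb}) with $m=\infty$, taking $l=q$ for $t-t'\le1$ and $l=q/2$ otherwise:
\begin{align}
\|v(t)\|_\infty\le\|f(t)\|_\infty&+C\int_{t-1}^t(t-t')^{-\beta}(1+\|v\|_\infty)\|v\|_q\,dt'\nonumber\\
&+C\int_{-\infty}^{t-1}e^{-\kappa(t-t')}(1+\|v\|_q)\|v\|_q\,dt' .\label{sup}
\end{align}
The right-hand side is at most $C\epsilon(1+\sup_{t'\le t}\|v\|_\infty)$. Hence $\|v(t)\|_\infty\le C\epsilon$, and the solution is global. By (C) and (\ref{sup}) it tends to zero uniformly.

\medskip\noindent
\textbf{(D)} \emph{If $s_*<0$ and $1<p\le2/(1+\lambda)$, small data in $W^{N,p}(\R^3)$ give global smooth solutions with $\|v(t)\|_\infty\le C\|v_0\|_{W^{N,p}}$ and $\|v(t)\|_\infty\to0$.}

\section{Instability beyond the critical exponent}\label{s6}

Let $p>1/a$, with no assumption on $s_*$. We use a long, weak jet directed along the $x$ axis. The strain shortens it while its circulation is conserved.

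Fix any $V>\|U\|_\infty$. Let $T$ be large and $R=\Lambda T$. The constants $\Lambda\ge2$ and $\Gamma$ below will depend only on $V$. For $0\le t\le T$, introduce the coordinates
\[
X=e^{-a(T-t)}x,\qquad Y=e^{-b(T-t)}y,
\]
which are constant along trajectories of the strain. Let $\chi\ge0$ be smooth, supported in $(-2,2)$ and equal to one on $[-1,1]$. At $t=0$ put
\begin{equation}\label{jet}
v_0=Pj,\qquad j=\Gamma e^{-aT}\chi(X/R)\,\chi(Y/R+4)\,\chi(z/R)\,\mathbf e_x .
\end{equation}
Since $P$ is bounded on $W^{N,p}$,
\[
\|v_0\|_{W^{N,p}}\le C\Gamma R^{3/p}e^{(1/p-a)T}\longrightarrow0\qquad(T\to\infty).
\]
Suppose that $u=U+v$ satisfies $|u|\le V$ as long as it is smooth and $t\le T$. It is then smooth on $[0,T]$. We show that this is impossible for large $T$.

Let $d$ be the distance, in the variables $(X,Y,z)$, to the boundary of the square $|X|,|Y|\le4R$, $z=0$. Then $|\nabla d|\le1$ and $(\partial_t+M\bx\cdot\nabla)d=z^2/d\ge0$. The total vorticity $\omega=\curl u$ obeys
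\[
\partial_t\omega+M\bx\cdot\nabla\omega-M\omega-\Delta\omega=\curl(u\times\omega).
\]
Following the method of exponential weights \cite{Da}, set $E=\int e^{-2d}|\omega|^2d\bx$ and $D=\int e^{-2d}|\nabla\omega|^2d\bx$. Integration by parts gives
\begin{equation}\label{ens}
E'\le2E-2D+4\sqrt{DE}+2V\sqrt E\,(\sqrt{2D}+2\sqrt E)\le C_1E,
\end{equation}
where $C_1$ depends only on $V$.

Initially there is almost no vorticity near the contour. Where $|Y+4R|\le R$ and $|z|\le R$, the field $j$ depends only on $x$ and has no curl. So $d\ge R$ on the support of $\curl j$, which contributes at most $C\Gamma^2R^3e^{T-2R}$ to $E(0)$. For $\Omega$ we use $e^{-2d}\le e^{-|z|-d}$. The region $d\ge R$ contributes $O(e^{-R})$. So does the region $d\le R$, because there $r\ge e^{bT}$ and $\Omega$ decays faster than any power. Therefore
\begin{equation}\label{small}
E(t)=O\big(e^{(C_1-\Lambda)T}\big),\qquad0\le t\le T .
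\end{equation}

Let $\psi(X,Y)$ be the indicator function of the square, mollified at distance one. Let $\eta(z)\ge0$ be a smooth function of integral one supported in $[-1,1]$. The smoothed circulation is
\[
I(t)=\int\omega_z\psi\eta\,d\bx=\int u\cdot\Psi\,d\bx,\qquad\Psi=\eta\,(\partial_y\psi,-\partial_x\psi,0).
\]
Up to a gradient, $\partial_tu=(M\bx+u)\times\omega-\curl\omega$. Hence
\[
I'=\int\Big(\big[(M\bx+u)\times\omega\big]\cdot\Psi-\omega\cdot\curl\Psi+\omega_z\eta\,\partial_t\psi\Big)d\bx .
\]
The integrand is supported in $\{d\le2\}$, a set of volume $O(Re^T)$, and is $O(Re^T)|\omega|$ there. So $|I'|\le C(Re^T)^{3/2}E^{1/2}$. With $\Lambda=C_1+4$, (\ref{small}) gives $I(T)-I(0)\to0$.

On the other hand, (\ref{jet}) gives
\[
I(0)=\Gamma R\int\chi+\int\Omega\psi\,dx\,dy\ge2\Gamma R-\|\Omega\|_{L^1},
\]
while $|I(T)|\le V\int|\Psi(T)|\,d\bx\le C_0VR$ with an absolute constant $C_0$. The choice $\Gamma=C_0V$ yields a contradiction. Since $V$ was arbitrary:

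\medskip\noindent
\textbf{(E)} \emph{Let $p>2/(1+\lambda)$. For every stretched vortex there are data, arbitrarily small in $W^{N,p}(\R^3)$ and with smooth compactly supported vorticity, for which $\|v(t)\|_\infty$ exceeds any prescribed value while the solution is still smooth.}
\medskip

For $\lambda>0$, growth is in fact generic. Take $R=\Gamma=1$ in (\ref{jet}), so that $\|v_0\|_{H^N}\le Ce^{-\lambda T/2}$. By (\ref{kelvin}), the axial vorticity of $S(T)v_0$ in the plane $z=0$ has a nonzero limit as $T\to\infty$. The same holds if the factor $\chi(z)$ is omitted. Thus
\begin{equation}\label{low}
\|S(T)\|\ge ce^{\lambda T/2}\quad\text{from }H^N(\R^3)\text{ to }X_q,\text{ and from }L^2(\R^2)\text{ to }L^q(\R^2).
\end{equation}
By the Banach--Steinhaus theorem, a residual set of divergence-free data in $H^N$ has $f\notin Y_\sigma$ for all $\sigma<\lambda/2$. But (\ref{full}) and (\ref{Q}) show that $v\in Y_\sigma$, $\sigma\ge0$, implies $f\in Y_{2\sigma}$. For these data, the solution either blows up or satisfies $\limsup t^{-1}\log\|v(t)\|_q\ge\lambda/4$.

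\section{The spectrum in the energy space}\label{s7}

The linearized form of (\ref{mild}) defines a strongly continuous semigroup $e^{tA}$ on divergence-free fields in $L^2(\R^3)$. For $t>0$ it maps $L^2$ boundedly into $H^2\subset X_q$. By (A), an ancient solution with at most exponential growth in $L^2$ is independent of $z$, and hence zero. In particular $A$ has no eigenvalue.

To compute the growth rate of $e^{tA}$, we use the generalized Fourier modes of \cite{RL}. For $w\in L^2(\R^2)$, the datum $P(we^{ikz})$ evolves into $e^{ike^{-t}z}\Phi_k(t)w$. The operator $\Phi_k(t)$ on $L^2(\R^2)$ is strongly continuous in $k\in\R$. This follows by dominated convergence in the Neumann series of (\ref{mild}), since the symbol of $P$ is continuous in $k$ at every nonzero horizontal wavevector. Plancherel's theorem then gives
\begin{equation}\label{planch}
\|e^{tA}\|=e^{t/2}\sup_k\|\Phi_k(t)\| .
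\end{equation}

Let $\sigma\ge\lambda/2$ and $\sigma>s_*$. For the above datum, (\ref{Sa}) gives $\|f\|_{Y_\sigma}\le C\|w\|_2$, uniformly in $k$. By (B) the same holds for $v$. Moreover $\|f(t)\|_2\le e^{\lambda t/2}\|w\|_2$, since $P$ is an orthogonal projection at fixed $k$. Using (\ref{Sb}) with $l=q/2$ and $m=2$ in $v=f+\cK v$, we find
\begin{equation}\label{up}
\|\Phi_k(t)\|\le Ce^{\sigma t}.
\end{equation}

Neither restriction on $\sigma$ can be lowered. The velocity of a planar mode lies in $L^2(\R^2)$, so $\|\Phi_0(t)\|\ge e^{s_*t}$. Suppose next that $\|\Phi_0(t)\|\le Ce^{\sigma t}$ with $-\kappa<\sigma<\lambda/2$. By smoothing over unit time, $v=\Phi_0(\cdot)w$ has $Y_\sigma$ norm at most $C\|w\|_2$. So does $f=v-\cK v$, contrary to (\ref{low}). The growth rate of $e^{tA}$ is therefore
\[
\sigma_0=\tfrac12+\max(\lambda/2,s_*),
\]
and the spectrum lies in $\re s\le\sigma_0$.

To see that it fills this half-plane, we use a device from the theory of evolution semigroups \cite{CL}. For real $\mu$, the unitary multiplier $|k|^{i\mu}$ conjugates $A$ to $A+i\mu$, because wavenumbers evolve as $ke^{-t}$. If $s_0$ is in the resolvent set, the resolvent is thus bounded on the whole line $\re s=\re s_0$. In a Hilbert space this implies that $e^{t(A-\re s_0)}$ has an exponential dichotomy \cite{Pr}. Every vector of its unstable subspace lies on an exponentially bounded ancient solution, so that subspace is trivial. Hence $\sigma_0<\re s_0$.

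\medskip\noindent
\textbf{(F)} \emph{For every stretched vortex, the spectrum of $A$ in $L^2(\R^3)$ is the half-plane $\re s\le\frac12+\max(\lambda/2,s_*)$, and it contains no eigenvalue. If $s_*<\lambda/2$, then $e^{at}\le\|e^{tA}\|\le Ce^{at}$.}
\medskip

Half-plane spectra are known for scalar Ornstein--Uhlenbeck operators \cite{Me}. Here the factor $e^{t/2}$ in (\ref{planch}) only measures the lengthening of the perturbed region, and is compatible with (D). The further factor $e^{\lambda t/2}$ is the growth of amplitude behind (E).

\section{The Reynolds number dependence of the gain}\label{s8}

For the Burgers vortex, (F) shows that the gain $\sup_te^{-t/2}\|e^{tA}\|$ is finite. We now estimate it for axisymmetric perturbations, with constants independent of $\alpha$. The mechanism, a conversion of swirl into vortex rings outside the core, is known from studies of the unstretched Lamb--Oseen vortex \cite{PH,AB}.

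With $\xi=r^2/4$, one has $\Omega=\alpha G$ and $U=\alpha r\Theta\,\mathbf e_\theta$. We introduce the weight $h$ associated with Rayleigh's centrifugal criterion:
\[
G=\frac{e^{-\xi}}{4\pi},\qquad\Theta=\frac{1-e^{-\xi}}{2\pi r^2},\qquad h=\frac{2\Theta}G=\frac{e^\xi-1}\xi\ge1 .
\]
Write $v=(u+w\,\mathbf e_\theta)e^{ik(t)z}$, with $u$ meridional and $k(t)=ke^{-t}$. Norms and integrals are now over $\R^2$. The field $u$ solves (\ref{ns}) with right-hand side $2\alpha\Theta w\,\mathbf e_r$. The swirl $w$ and the azimuthal vorticity $\zeta=ik(t)u_r-\partial_ru_z$ satisfy
\begin{equation}\label{axi}
\partial_tw=\mathcal Dw-\alpha Gu_r,\qquad\partial_t\zeta=(\mathcal D-1)\zeta+2i\alpha k(t)\Theta w,
\end{equation}
where $\mathcal D=\partial_r^2+(1/r+r/2)\partial_r+1/2-1/r^2-k(t)^2$. The weight obeys $\Delta h-\frac r2\partial_rh=4(h-1)/r^2$ and $r\partial_rh=2(e^\xi-h)$. Integration by parts then yields
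\begin{align}
\re\int h\bar w\,\mathcal Dw&\le-\int h|\partial_rw|^2+\int(h-2)\frac{|w|^2}{r^2}\nonumber\\
&=-\int h\Big|\partial_rw+\frac wr\Big|^2-2\int(e^\xi+1-2h)\frac{|w|^2}{r^2}\le0 .\label{hardy}
\end{align}
The last sign holds by convexity, since $h$ is the mean of the exponential over $[0,\xi]$.

Split $w=w_0+w_1$, where $\partial_tw_0=\mathcal Dw_0$ and $w_1(0)=0$. Then $\frac12\frac d{dt}\|w_0\|_2^2\le-\|w_0/r\|_2^2$. In the balance of $\mathcal E=\|u\|_2^2+\int h|w_1|^2$, the terms coupling $u_r$ and $w_1$ cancel. Using (\ref{hardy}) and $\Theta\le1/(2\pi r^2)$,
\[
\tfrac12\mathcal E'\le-\|u_r/r\|_2^2+\frac{|\alpha|}\pi\|w_0/r\|_2\|u_r/r\|_2\le\frac{\alpha^2}{4\pi^2}\|w_0/r\|_2^2 .
\]
Hence
\begin{equation}\label{en}
\mathcal E(t)\le\|u(0)\|_2^2+\frac{\alpha^2}{4\pi^2}\|w(0)\|_2^2,\qquad\|v(t)\|_2\le\Big(2+\frac{|\alpha|}{2\pi}\Big)\|v(0)\|_2 .
\end{equation}

For a lower bound take $|\alpha|$ large, $k=1$, $u(0)=0$ and $w(0)=\chi(r-R)$, where now $R^2=80\log|\alpha|$. Thus $\|w(0)\|_2\le CR^{1/2}$. Split $\zeta=\zeta_0+\zeta_1$ according to the sources $w_0$ and $w_1$ in (\ref{axi}), and put $r'=r-Re^{-t/2}$.

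By (\ref{hardy}) and (\ref{en}), $\|h^{1/2}\zeta_1(1)\|_2\le C\alpha^2R^{1/2}$. On the annulus $|r'|\le1$ at $t=1$ one has $h^{1/2}\ge e^{R^2/40}=\alpha^2$. So $\zeta_1(1)$ has $L^2$ norm at most $CR^{1/2}$ there.

The functions $w_0$ and $\zeta_0/(i\alpha)$ are nonnegative by the maximum principle. In the variable $r'$, for $|r'|\le2$ and $t\le1$, their equations have coefficients bounded uniformly in $R$, and $\Theta\ge cR^{-2}$. Comparison with the Dirichlet problems on this interval gives $\zeta_0(1)/(i\alpha)\ge cR^{-2}$ for $|r'|\le1$. Testing $\zeta(1)$ against $\eta(r')$, with $\eta$ as in section \ref{s6},
\[
c|\alpha|R^{-1}-CR\le\Big|\int\zeta(1)\,\eta(r')\Big|\le CR^{1/2}\|u(1)\|_2 .
\]
Thus $\|u(1)\|_2\ge(c|\alpha|R^{-2}-C)\|w(0)\|_2$. With (\ref{planch}) and (\ref{en}), this proves:

\medskip\noindent
\textbf{(G)} \emph{For large $|\alpha|$, the optimal gain of axisymmetric perturbations of the Burgers vortex lies between $c|\alpha|/\log|\alpha|$ and $2+|\alpha|/2\pi$.}
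\medskip

The constant in (F) must therefore diverge with the Reynolds number, although the spectrum of the Burgers vortex does not depend on it. Two questions are not settled here. The first is whether the gain of non-axisymmetric perturbations is also bounded by a power of $|\alpha|$. The second is the sign of $s_*$ for a general asymmetric vortex. That is a purely planar question, and by (C) and (D) a negative sign is all that three-dimensional stability requires.

\end{document}
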